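# The Optimal Basis for Entanglement in Polarized Fermion Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin density matrices at colliders are usually averaged over phase space in an event-dependent basis, and the entanglement of the resulting fictitious state depends on that basis. Cheng, Han and Low showed that the basis which diagonalizes the spin correlations maximizes the concurrence when both particles are unpolarized. We remove this assumption and find the optimal basis for arbitrary two-qubit states. The optimal concurrence and negativity follow from a concave function of a single parameter. When the state at each phase space point has rank at most two, as in $s$-channel $e^+e^-$ annihilation with any beam polarization, the optimal basis is explicit and the average loses no concurrence. For $J/\psi\to\Lambda\bar\Lambda$ it is strictly better than the diagonal basis. For general entangled states with mean concurrence $\mathscr C_{\rm av}$, the optimal basis retains at least $\mathscr C_{\rm av}-\frac{\sqrt6-1}{5}(1-\mathscr C_{\rm av})$, and this bound is sharp. We also extend the optimality of the diagonal basis from the CHSH inequality to every correlation Bell inequality.

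## I. Introduction

The spins of two fermions produced at a collider form a two-qubit state that can be reconstructed from their decay products [1]. ATLAS and CMS have observed entanglement in top pairs in this way [2]. A measurement combines events from a region of phase space, and the spin axes normally vary from event to event. The outcome is a *fictitious state* [3], an average of quantum sub-states written in different bases.

Cheng, Han and Low asked which basis is best [4,5]. They showed that the *diagonal basis*, in which each spin correlation matrix is diagonal, maximizes the CHSH violation. They showed that it also maximizes the concurrence if the polarizations of both particles vanish. As they point out, their concurrence argument does not cover electroweak production, where the fermions are polarized.

Polarized pairs have since been studied extensively, at lepton colliders [6] and in hyperon production [7]. Recent work also treats steering in fictitious states built in prescribed bases [8,9]. In quantum information, Ref. [10] studied when a mixture is as entangled as the average of its components, but with the components held fixed. We are not aware of any determination of the optimal basis for polarized sub-states, or of a sharp bound on the entanglement that it loses.

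In this work we solve both problems. Our starting point is a known expression of the concurrence through entanglement witnesses [11]. Up to local rotations these witnesses form a family with one parameter $s\in[0,1]$, and each value of $s$ selects a basis. The diagonal basis belongs to the endpoint $s=1$. The other endpoint gives a new basis, which is optimal for all rank-two processes. An interior value gives the best possible guarantee for arbitrary processes.

Throughout, we assume quantum mechanics and aim to quantify entanglement. We do not propose a test of local hidden variable theories.

Section II introduces the witnesses. In Sec. III we derive the optimal basis, and in Sec. IV we find the largest loss of entanglement that it can suffer. Section V treats $e^+e^-$ collisions and Sec. VI concludes. Three appendices contain technical proofs.

## II. Fictitious States of Polarized Pairs

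### A. Event-Dependent Bases

At each phase space point $\Omega$ the pair is in a sub-state $\rho_\Omega$ of the form

$$
\rho=\tfrac14\left(I\otimes I+B_i^+\sigma_i\otimes I+B_i^-I\otimes\sigma_i+C_{ij}\,\sigma_i\otimes\sigma_j\right). \tag{1}
$$

We place no restriction on $B^\pm$ or $C$. A *basis* is a measurable choice of $U_\Omega\in G=SU(2)\otimes SU(2)$. The two particles may be rotated independently, which includes event-dependent Lorentz frames [5]. The fictitious state is

$$
\bar\rho=\frac1\sigma\int d\Omega\,\frac{d\sigma}{d\Omega}\;U_\Omega^\dagger\rho_\Omega U_\Omega . \tag{2}
$$

A bar denotes this weighted average, and statements about all events may fail on a set of zero weight. We label spin up and spin down by 0 and 1, and write $P_{ij}=\langle ij|\rho|ij\rangle$ and $Z=\langle01|\rho|10\rangle$.

For an unnormalized vector and for a mixed state, the concurrence is

$$
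\mathscr C(\psi)=2|\psi_{00}\psi_{11}-\psi_{01}\psi_{10}|,\qquad
\mathscr C(\rho)=\min\sum_k\mathscr C(\psi^k). \tag{3}
$$

The minimum runs over decompositions $\rho=\sum_k|\psi^k\rangle\langle\psi^k|$. It equals $\max\{0,\lambda_1-\lambda_2-\lambda_3-\lambda_4\}$, where the $\lambda_i$ are the decreasing square roots of the eigenvalues of $\rho(\sigma_2\otimes\sigma_2)\rho^*(\sigma_2\otimes\sigma_2)$ [12]. If the only off-diagonal entries are $Z$, $Z'=\langle00|\rho|11\rangle$ and their conjugates, this becomes [13]

$$
\mathscr C=2\max\left\{0,\ |Z|-\sqrt{P_{00}P_{11}},\ |Z'|-\sqrt{P_{01}P_{10}}\right\}. \tag{4}
$$

Let $\mathscr C_{\rm opt}$ be the supremum of $\mathscr C(\bar\rho)$ over all bases. The concurrence is convex and $G$-invariant, so

$$
\mathscr C_{\rm opt}\le\mathscr C_{\rm av}\equiv\overline{\mathscr C(\rho_\Omega)}. \tag{5}
$$

We call a basis *lossless* if $\mathscr C(\bar\rho)=\mathscr C_{\rm av}$.

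We also consider the negativity $\mathscr N(\rho)=\|\rho^\Gamma\|_1-1$, where $\Gamma$ transposes the second qubit. Its supremum over bases is $\mathscr N_{\rm opt}$.

### B. A One-Parameter Family of Witnesses

For $0\le s\le1$ let $c=\sqrt{1-s^2}$. The unit vector $\phi_s=\sqrt{(1-c)/2}\,|00\rangle+\sqrt{(1+c)/2}\,|11\rangle$ has concurrence $s$. The operator $W_s=-2(|\phi_s\rangle\langle\phi_s|)^\Gamma$ has the expectation value

$$
\begin{aligned}
{\rm Tr}(W_s\rho)&=-2s\,{\rm Re}\,Z-(1-c)P_{00}-(1+c)P_{11}\\
&=-\tfrac12\left[1+C_{33}+s(C_{11}+C_{22})-c(B_3^++B_3^-)\right].
\end{aligned} \tag{6}
$$

Thus $s$ sets the weight of the transverse correlations relative to the polarizations. We define the *profile* of a state by

$$
w_\rho(s)=\max_{U\in G}{\rm Tr}(W_sU^\dagger\rho U)
=\max_{\|\phi\|=1,\ \mathscr C(\phi)=s}\left(-2\langle\phi|\rho^\Gamma|\phi\rangle\right). \tag{7}
$$

The two maxima agree by the Schmidt decomposition: $U=U_1\otimes U_2$ corresponds to $\phi=(U_1\otimes U_2^*)\phi_s$.

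The profile is jointly continuous in $\rho$ and $s$, and convex in $\rho$. It is invariant under $G$ and under exchange of the particles. It determines both entanglement measures:

$$
\mathscr C(\rho)=\max\Big\{0,\ \sup_{0<s\le1}\frac{w_\rho(s)}{s}\Big\},\qquad
\mathscr N(\rho)=\max\Big\{0,\ \max_{0\le s\le1}w_\rho(s)\Big\}. \tag{8}
$$

The first identity is Verstraete's witness formula [11], and App. A gives a short proof. The second holds because $\rho^\Gamma$ has at most one negative eigenvalue [14]. At $s=0$,

$$
w_\rho(0)=-2m(\rho),\qquad m(\rho)=\min_{\|a\|=\|b\|=1}\langle a\otimes b|\rho|a\otimes b\rangle . \tag{9}
$$

Here $m(\rho)$ is the probability of the least likely product spin configuration.

Equation (7) is a maximization over rotations, but it is equivalent to a convex problem. Let $\mathscr C_a=\lambda_1+\lambda_2+\lambda_3+\lambda_4$ be the concurrence of assistance, which is a concave function of the state [15].

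**Lemma 1.** *The profile is concave in $s$. It is the value of the following convex program over density matrices $\tau$:*

$$
w_\rho(s)=\max\left\{-2\,{\rm Tr}(\rho^\Gamma\tau)\ :\ \mathscr C(\tau)\le s\le\mathscr C_a(\tau)\right\}. \tag{10}
$$

The proof is in App. B. It also shows how to obtain an optimal $\phi$, and hence the spin axes, from an optimal $\tau$.

## III. The Optimal Basis for Entanglement and Bell Inequality Violation

An *$s$-basis* is a basis that attains the maximum in Eq. (7) in every event, with the same value of $s$. One exists for every $s$ by the measurable maximum theorem, since $G$ is compact. We begin with $s=0$, then treat the general case, and finally return to $s=1$.

### A. Sub-States of Rank Two

The *null basis* is constructed in each event in two steps:

1. Choose the third axes of the two particles so that down-down is the least likely product configuration, $P_{11}=m(\rho_\Omega)$.
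2. Rotate one particle about its third axis until $Z$ is real and non-positive.

**Theorem 1.** *In the null basis,*

$$
\mathscr C_{\rm av}-4\sqrt{\bar m}\ \le\ \mathscr C(\bar\rho)\ \le\ \mathscr C_{\rm av}. \tag{11}
$$

*If all sub-states have rank at most two, then $\bar m=0$. The null basis is then lossless, and therefore optimal.*

*Proof.* For any decomposition of any state, the triangle and Cauchy–Schwarz inequalities give

$$
\Big|\sum_k\mathscr C(\psi^k)-2\sum_k|\psi^k_{01}\psi^k_{10}|\Big|\le2\sum_k|\psi^k_{00}\psi^k_{11}|\le2\sqrt{P_{00}P_{11}}.
$$

Moreover $\sum_k|\psi^k_{01}\psi^k_{10}|\ge|Z|$. Equality holds for a Cholesky decomposition with $|01\rangle$ ordered first, because at most one of its vectors has a non-zero $01$ component. Hence

$$
\big|\mathscr C(\rho)-2|Z|\big|\le2\sqrt{P_{00}P_{11}}\le2\sqrt{P_{11}}. \tag{12}
$$

The lower bound on $\mathscr C$ contained here is well known; see Ref. [16].

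In the null basis all the $Z_\Omega$ have the same sign. We apply Eq. (12) first to $\bar\rho$ and then to the sub-states:

$$
\mathscr C(\bar\rho)\ge2\,\overline{|Z|}-2\sqrt{\bar m}\ge\mathscr C_{\rm av}-2\,\overline{\sqrt m}-2\sqrt{\bar m}\ge\mathscr C_{\rm av}-4\sqrt{\bar m}.
$$

It remains to show that $m=0$ at rank two. We use the fact that every two-dimensional subspace, here the kernel, contains a product vector [14], and construct this vector explicitly. Write $\rho=\sum_{k=1,2}|\psi^k\rangle\langle\psi^k|$, and let $M_k$ be the $2\times2$ matrix with entries $\psi^k_{ij}$. The equation

$$
\det\left(M_1b^*,\,M_2b^*\right)=0 \tag{13}
$$

is homogeneous and quadratic in $b^*$, so it has a non-zero solution. The two columns are then parallel, and we choose $a$ orthogonal to both. Then $\langle a\otimes b|\psi^k\rangle=a^\dagger M_kb^*=0$ for $k=1,2$. ∎

The optimal axes are therefore found by solving one quadratic equation per event. The same construction, applied to the two leading eigenvectors of any state, shows that $m(\rho)$ is at most the third largest eigenvalue. Equation (11) thus bounds the loss when small corrections raise the rank.

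### B. Arbitrary Sub-States

Let $\bar w(s)$ be the phase space average of the profiles $w_{\rho_\Omega}(s)$. It is continuous, and it is concave by Lemma 1.

**Theorem 2.** *For arbitrary two-qubit sub-states,*

$$
\mathscr C_{\rm opt}=\max\Big\{0,\ \sup_{0<s\le1}\frac{\bar w(s)}{s}\Big\},\qquad
\mathscr N_{\rm opt}=\max\Big\{0,\ \max_{0\le s\le1}\bar w(s)\Big\}. \tag{14}
$$

*Both optima are attained. For the concurrence, the null basis is optimal if $\bar m=0$. Otherwise $\bar w(s)/s$ has a maximum at some $s_0>0$, and every $s_0$-basis is optimal. For the negativity, every $s$-basis at a maximum of $\bar w$ is optimal.*

*Proof.* The profile is convex and $G$-invariant, so $w_{\bar\rho}(s)\le\bar w(s)$ in every basis. In an $s$-basis, linearity gives ${\rm Tr}(W_s\bar\rho)=\bar w(s)$, so equality holds at that $s$. Applying Eq. (8) to $\bar\rho$ gives Eq. (14) and the statement on the negativity.

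If $\bar m=0$, Theorem 1 applies. If $\bar m>0$, then $\bar w(0)<0$ and $\bar w(s)/s\to-\infty$ as $s\to0$. The supremum is then attained by continuity. ∎

The choice of two rotations at every phase space point has been reduced to the convex program (10) and one number shared by all events. The search for that number is also a concave maximization, because $t\,\bar w(1/t)$ is concave in $t=1/s$. The entanglement of formation increases with $\mathscr C$, so it has the same optimal basis.

We also obtain a criterion for losslessness. Since $w_\rho(s)\le s\,\mathscr C(\rho)$ for every state, a lossless basis with $\mathscr C_{\rm av}>0$ exists if and only if some $s\in[0,1]$ satisfies

$$
w_{\rho_\Omega}(s)=s\,\mathscr C(\rho_\Omega)\quad\text{for all }\Omega. \tag{15}
$$

Appendix C shows that this can fail at rank three, so the rank condition in Theorem 1 cannot be relaxed.

### C. Bell Inequalities and Unpolarized Sub-States

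We use the singular value form of the diagonal basis [5]. Proper rotations of the two particles bring each correlation matrix to $C_\Omega=-{\rm diag}(\mu_3,\mu_2,\mu_1)$, with $\mu_1\ge\mu_2\ge|\mu_3|$. Let $\bar C^{\rm diag}$ be the average in this basis.

**Theorem 3.** *In every basis, $\bar C$ is a convex combination of matrices $R^T\bar C^{\rm diag}R'$ with $R,R'\in SO(3)$. The diagonal basis therefore maximizes every convex function of $\bar C$ that is invariant under these rotations.*

*Proof.* In the magic basis of Bell states [17], the operator $\hat C=C_{ij}\sigma_i\otimes\sigma_j$ is real and symmetric, and $G$ acts on it by $SO(4)$ conjugation. In the diagonal basis $\hat C_\Omega$ is diagonal, with entries

$$
\mu_1+\mu_2+\mu_3\ \ge\ \mu_1-\mu_2-\mu_3\ \ge\ \mu_2-\mu_1-\mu_3\ \ge\ \mu_3-\mu_1-\mu_2 . \tag{16}
$$

These occupy the same positions in every event, so the ordered spectrum of the average is the average of the ordered spectra.

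The sum of the $k$ largest eigenvalues is a convex function of a matrix, and the trace is fixed. The spectrum of the average in any other basis is therefore majorized by the spectrum in the diagonal basis. Hence it is a convex combination of permutations of that spectrum [18].

Both the permutations and the diagonalization of the average are conjugations by orthogonal matrices. These can be taken in $SO(4)$ by changing the sign of one eigenvector. ∎

Any correlation Bell expression, with any number of settings and maximized over spin directions, is such a function. So is the steering integral used in Refs. [8,9]. For unpolarized sub-states $C$ determines the state, so the diagonal basis maximizes every convex $G$-invariant function of $\bar\rho$. This contains the results of Ref. [5] as special cases.

The first entry of Eq. (16) belongs to the singlet and equals $-{\rm tr}\,C$. Since ${\rm Tr}(W_1\rho)=-(1+{\rm tr}\,C)/2$, the diagonal basis is an $s$-basis with $s=1$. This is the only value of $s$ at which the polarizations drop out of Eq. (6).

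## IV. The Largest Unavoidable Loss of Entanglement

If Eq. (15) has no solution, averaging loses concurrence in every basis. In this section we determine how large the loss can be.

**Theorem 4.** *If all sub-states are entangled, then*

$$
\mathscr C_{\rm opt}\ \ge\ \mathscr C_{\rm av}-\kappa\,(1-\mathscr C_{\rm av}),\qquad\kappa=\frac{\sqrt6-1}{5}\approx0.290 . \tag{17}
$$

*If separable sub-states are allowed, the same holds with $\kappa=1/\sqrt3$. In both cases the bound is met or exceeded in any $s_*$-basis, where $s_*=2\kappa/(1+\kappa^2)$. For every $\mathscr C_{\rm av}$ that makes the right-hand side non-negative, equality holds for some ensemble of two sub-states.*

The proof rests on an inequality for a single state.

**Lemma 2.** *An entangled state with concurrence $\mathscr C$ satisfies, for $0\le s\le1$,*

$$
w_\rho(s)\ge s\,\mathscr C-(1-\mathscr C)\max\Big\{1-c,\ \frac{1-s}{3}\Big\}. \tag{18}
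$$

*Proof.* By continuity we may assume that $\rho$ has full rank. Then $m(\rho)>0$, so the supremum in Eq. (8) is attained at some $r>0$. Choose axes in which ${\rm Tr}(W_r\rho)=r\mathscr C$.

Let $\rho'$ be the average of $\rho$ over common rotations about the third axis and over particle exchange. These operations leave $W_r$ invariant, so $\mathscr C(\rho')\ge\mathscr C$ by Eq. (8). Convexity gives the reverse inequality, and also $w_{\rho'}\le w_\rho$. It therefore suffices to prove the lemma for $\rho'$.

The state $\rho'$ has $P_{01}=P_{10}$. Its only off-diagonal entry $Z$ is real, and it is negative because ${\rm Tr}(W_r\rho')>0$. Flipping both spins if necessary, we write

$$
P_{00}=(1-\mathscr C)x^2,\qquad P_{11}=(1-\mathscr C)y^2,\qquad x\ge y>0 .
$$

Equation (4) and the normalization give

$$
-2Z=\mathscr C+2(1-\mathscr C)xy,\qquad 2(P_{01}+Z)=(1-\mathscr C)\left[1-(x+y)^2\right]. \tag{19}
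$$

Positivity requires $P_{01}+Z\ge0$, so $x+y\le1$.

Define $\ell(s)=[s\mathscr C-w_{\rho'}(s)]/(1-\mathscr C)$. This function is non-negative by Eq. (8) and convex by Lemma 1. Evaluating Eq. (6) in the present axes gives

$$
\ell(s)\le\left(x\sqrt{1-c}-y\sqrt{1+c}\right)^2. \tag{20}
$$

The expression in parentheses increases with $s$ and vanishes at $s_1=2xy/(x^2+y^2)$. There are two cases.

(a) For $s\ge s_1$, the expression lies between $0$ and $\sqrt{1-c}$. Hence $\ell(s)\le1-c$.

(b) For $s<s_1$, convexity and $\ell(s_1)=0$ give $\ell(s)\le(1-s/s_1)\ell(0)\le(1-s)\ell(0)$. We need $\ell(0)\le1/3$. By Eq. (9), it is enough to find a product configuration with probability at most $(1-\mathscr C)/6$.

If $y^2\le1/6$, we take $|11\rangle$. Otherwise $x^2+y^2>1/3$, and we take $u\otimes u$ with $u=(\sqrt y\,|0\rangle+\sqrt x\,|1\rangle)/\sqrt{x+y}$. By Eq. (19), its probability is

$$
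\frac{y^2P_{00}+x^2P_{11}+2xy(P_{01}+Z)}{(x+y)^2}
=(1-\mathscr C)\,\frac{xy\,(1-x^2-y^2)}{(x+y)^2}\le(1-\mathscr C)\cdot\frac14\cdot\frac23 .
$$

This completes case (b). ∎

*Proof of Theorem 4.* At $s=s_*$ we have $c_*=(1-\kappa^2)/(1+\kappa^2)$, so $1-c_*=\kappa s_*$. The value $\kappa=(\sqrt6-1)/5$ solves $(1-\kappa)^2=6\kappa^2$, which gives $(1-s_*)/3=\kappa s_*$ as well. Averaging Eq. (18) over phase space yields

$$
\bar w(s_*)/s_*\ge\mathscr C_{\rm av}-\kappa(1-\mathscr C_{\rm av}).
$$

In an $s_*$-basis, the left-hand side is a lower bound on $\mathscr C(\bar\rho)$.

For a separable state, averaging over $U\in G$ in Eq. (7) gives $w_\rho(s)\ge{\rm Tr}(W_s)/4=-1/2$. Thus Eq. (18) holds for all states if $(1-s)/3$ is replaced by $1/2$. For $\kappa=1/\sqrt3$ we have $1-c_*=1/2=\kappa s_*$, and the same argument applies.

Appendix C gives the ensembles that attain equality. ∎

Entangled sub-states therefore always admit an entangled fictitious state when

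$$
\mathscr C_{\rm av}>\sqrt{3/2}-1\approx0.225 .
$$

At this threshold there are two sub-states, each with concurrence $\sqrt{3/2}-1$, and a choice of weights whose average is separable in every basis.

At $s=1$, Eq. (18) reduces to the known statement that the maximal singlet fraction is at least the concurrence [19]. That statement gives Eq. (17) only with $\kappa=1$, and a threshold of $1/2$.

## V. Applications to $e^+e^-$ Collisions

### A. Annihilation into Fermion Pairs

Consider $e^+e^-\to f\bar f$ through $s$-channel vector bosons, with vector and axial couplings to massless electrons. Only the initial states $e_L^-e_R^+$ and $e_R^-e_L^+$ contribute, so every sub-state has rank at most two. By Theorem 1 the null basis is lossless. This holds for any beam polarization, any final-state form factors and any phase space cuts. It covers top, tau and hyperon pairs, including dipole interactions and $Z'$ exchange.

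For top pairs with longitudinally polarized or unpolarized beams, the optimum has a closed form. Let $h=L,R$ label the electron helicity, $n_h$ its luminosity weight, and $f_{V,A}^h$ the real effective couplings of Ref. [5]. Each $h$ produces a pure state, with a rate proportional to

$$
D_h=(f_V^h)^2(2-\beta^2\sin^2\theta)+(f_A^h)^2\beta^2(1+\cos^2\theta)\pm4f_V^hf_A^h\beta\cos\theta .
$$

Here $\beta$ is the top velocity and $\theta$ the scattering angle. In the helicity basis $(\vec r,\vec n,\vec k)$, with $\vec n$ normal to the scattering plane, the correlation matrix has eigenvalues $(1,-C_{nn},C_{nn})$, where [5]

$$
-C_{nn}=\left[(f_V^h)^2-(f_A^h)^2\right]\beta^2\sin^2\theta/D_h .
$$

The concurrence of this pure state is $|C_{nn}|$.

In the Standard Model $|f_V^h|>|f_A^h|$ for both helicities, so convexity gives $\mathscr C_{\rm av}\le-\bar C_{nn}$. Reversing $\vec r$ and $\vec k$ for one particle turns ${\rm Tr}(W_1\bar\rho)$ into $(\bar C_{rr}+\bar C_{kk}-\bar C_{nn}-1)/2=-\bar C_{nn}$. The helicity basis is therefore also lossless for this process. Over the full angular range,

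$$
\mathscr C_{\rm opt}=\frac{\beta^2\sum_hn_h\left[(f_V^h)^2-(f_A^h)^2\right]}{\sum_hn_h\left[(3-\beta^2)(f_V^h)^2+2\beta^2(f_A^h)^2\right]} . \tag{21}
$$

This settles the case left open in Ref. [5].

### B. Hyperon Pairs

For $e^+e^-\to Y\bar Y$ with unpolarized beams, the state is fixed by an angular parameter $\alpha$ and a phase $\Delta\Phi$ [20]. We take $0\le\alpha<1$ and $\sin\Delta\Phi\ne0$, and define $\eta=\sqrt{(1-\alpha)/(1+\alpha)}\,e^{i\Delta\Phi}$. In the eigenbasis $(\vec e_1,\vec e_2,\vec n)$ of $C$, the known density matrix [7,8] can be written as

$$
\begin{gathered}
D\rho=|\Psi^+\rangle\langle\Psi^+|+|\chi\rangle\langle\chi|,\qquad
\chi=u_+|00\rangle+u_-|11\rangle,\qquad u_\pm\ge0,\\
u_\pm^2=\tfrac12\left(\cos^2\theta+|\eta|^2\sin^2\theta\right)\pm{\rm Im}\,\eta\,\sin\theta\cos\theta .
\end{gathered} \tag{22}
$$

Here $\Psi^\pm=(|01\rangle\pm|10\rangle)/\sqrt2$, and the rate is proportional to $D=1+u_+^2+u_-^2$. Since $|\eta|\le1$, we have $2u_+u_-\le u_+^2+u_-^2\le1$.

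By Eq. (4), the sub-state has concurrence $(1-2u_+u_-)/D$. Let $\langle\cdot\rangle$ denote the uniform average over $\cos\theta\in[-1,1]$. Theorem 1 gives

$$
\mathscr C_{\rm opt}=\frac{1-2\langle u_+u_-\rangle}{\langle D\rangle}
=\frac{3}{4+2|\eta|^2}\left(1-\int_0^1dz\,\left|z^2+\eta^2(1-z^2)\right|\right). \tag{23}
$$

The product vector $(\sqrt{u_-}|0\rangle+\sqrt{u_+}|1\rangle)\otimes(\sqrt{u_-}|0\rangle-\sqrt{u_+}|1\rangle)$ is orthogonal to $\Psi^+$ and $\chi$. The third axes of the null basis are therefore

$$
\vec e_3^{\,Y,\bar Y}=\mp\cos\zeta\;\vec e_1+\sin\zeta\;\vec n,\qquad\sin\zeta=\frac{u_+-u_-}{u_++u_-}. \tag{24}
$$

Without polarization $\zeta=0$, and these are opposite axes in the scattering plane, as in the off-diagonal basis of Parke and Shadmi [21]. Polarization tilts both axes out of the plane.

We now compare with the diagonal basis. The eigenvalues of $DC$ are $1+2u_+u_-$, $1-2u_+u_-$ and $u_+^2+u_-^2-1$. Except at isolated angles, they decrease strictly both in value and in modulus. Up to a fixed rotation, the only freedom left in the diagonal basis is to reverse two axes for both particles. This at most exchanges $u_+$ and $u_-$ in a given event.

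Equation (4) then gives $\mathscr C(\bar\rho)=\big(1-2\sqrt{\langle u_+^2\rangle\langle u_-^2\rangle}\big)/\langle D\rangle$, with the exchanges included in the averages. Making no exchanges gives $2\alpha/(3+\alpha)$, the value in the helicity basis [8]. The best choice makes $u_+\ge u_-$ in every event and gives

$$
\mathscr C^{\rm diag}_{\max}=\frac{3-\sqrt{(1+2|\eta|^2)^2-4({\rm Im}\,\eta)^2}}{4+2|\eta|^2}. \tag{25}
$$

The ratio $u_+/u_-$ varies with $\theta$ for every choice of exchanges, so the Cauchy–Schwarz inequality $\langle u_+u_-\rangle<\sqrt{\langle u_+^2\rangle\langle u_-^2\rangle}$ is strict. Hence $\mathscr C^{\rm diag}_{\max}<\mathscr C_{\rm opt}$: **no choice of signs makes the diagonal basis optimal.**

The table gives two examples. The first uses the central values measured for $J/\psi\to\Lambda\bar\Lambda$ [22], with the integral in Eq. (23) evaluated by hand using Simpson's rule. The second is exact.

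| $(\alpha,\Delta\Phi)$ | Helicity basis | Diagonal basis, best signs | Null basis |
|---|---|---|---|
| $(0.4748,\ 0.7521)$ | $0.273$ | $0.317$ | $0.326$ |
| $(0,\ \pi/2)$ | $0$ | $(3-\sqrt5)/6\approx0.127$ | $(2-\sqrt2)/3\approx0.195$ |

The gain over the best diagonal basis is about 3% in the first case and 53% in the second.

## VI. Conclusion and Discussion

We have determined the basis that maximizes the entanglement of a fictitious state for any pair of spin-1/2 particles. Our findings are the following.

- The optimal concurrence and negativity are given by Eq. (14). The optimal basis maximizes the witness (6) in each event, with one value of $s$ shared by all events.
- For sub-states of rank at most two, the null basis retains the full mean concurrence. It can be strictly better than the diagonal basis, as it is for $J/\psi\to\Lambda\bar\Lambda$.
- The largest unavoidable loss for entangled sub-states is given by Eq. (17), with the sharp constant $(\sqrt6-1)/5$.
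- The diagonal basis is optimal for every correlation Bell inequality. For unpolarized pairs it is optimal for every convex entanglement measure.

The optimal axes depend on the production model, as the diagonal axes do. A wrong model can only reduce the signal, because Eq. (5) holds for any basis determined by the production kinematics.

For general states of rank three or four, the axes come from a convex program, and we do not give a closed formula. We have also optimized the value of the entanglement and not its statistical significance, which depends on the detector. The extension to spin-1 pairs remains open, since Eq. (8) is specific to qubits.

## Appendix A: The Witness Formula for the Concurrence

Let $F$ be the operator that exchanges the qubits. Every entangled $\phi$ is a multiple of $(K\otimes I)(|00\rangle+|11\rangle)$ with $\det K=1$, and then

$$
-\frac{2(|\phi\rangle\langle\phi|)^\Gamma}{\mathscr C(\phi)}=-(K\otimes I)F(K^\dagger\otimes I)\equiv V_K .
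$$

We must show that $\mathscr C(\rho)=\max\{0,\sup_K{\rm Tr}(V_K\rho)\}$. By Eq. (3), the concurrence is invariant under $A\otimes B$ when $\det A=\det B=1$.

For any vector $\psi$, set $\xi=(K^\dagger\otimes I)\psi$. Then

$$
\langle\psi|V_K|\psi\rangle=-|\xi_{00}|^2-|\xi_{11}|^2-2\,{\rm Re}(\xi_{01}^*\xi_{10})
\le2|\xi_{01}\xi_{10}|-2|\xi_{00}\xi_{11}|\le\mathscr C(\xi)=\mathscr C(\psi).
$$

Summing over an optimal decomposition gives ${\rm Tr}(V_K\rho)\le\mathscr C(\rho)$.

If $\rho$ has full rank, there are $A,B$ of unit determinant such that $\rho_0=(A\otimes B)^\dagger\rho(A\otimes B)$ is Bell diagonal [23]. A local rotation places its largest eigenvalue on the singlet. Then $\mathscr C(\rho)=\max\{0,-{\rm Tr}(F\rho_0)\}$, and $-{\rm Tr}(F\rho_0)={\rm Tr}(V_K\rho)$ with $K=AB^\dagger$.

For singular $\rho$, we apply this result to $\rho+\epsilon I$. Since ${\rm Tr}\,V_K<0$, we obtain $\mathscr C(\rho+\epsilon I)\le\max\{0,\sup_K{\rm Tr}(V_K\rho)\}$. Letting $\epsilon\to0$ completes the proof.

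## Appendix B: Concavity of the Profile

Set $H=-2\rho^\Gamma$. Every pure state of concurrence $s$ is feasible in Eq. (10). Conversely, let $\tau$ be feasible and put $h={\rm Tr}(H\tau)$. We construct a unit vector with concurrence $s$ and $\langle H\rangle\ge h$.

Wootters showed that $\tau$ is a mixture of pure states that all have concurrence $\mathscr C(\tau)$ [12]. At least one of them, $\phi_-$, has $\langle H\rangle\ge h$.

He also showed that $\tau=\sum_i|x_i\rangle\langle x_i|$ with $x_i^T(\sigma_2\otimes\sigma_2)x_j=\lambda_i\delta_{ij}$, and we reuse his equalization argument. The real symmetric matrix

$$
\lambda_i\delta_{ij}-\mathscr C_a(\tau)\,{\rm Re}\langle x_i|x_j\rangle
$$

is traceless, so conjugation by some real orthogonal matrix $O$ makes its diagonal vanish. The vectors $y_k=\sum_iO_{ki}x_i$ also decompose $\tau$, and they satisfy $\mathscr C(y_k)=\mathscr C_a(\tau)\|y_k\|^2$. After normalization at least one of them, $\phi_+$, has $\langle H\rangle\ge h$.

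We now have $\mathscr C(\phi_-)\le s\le\mathscr C(\phi_+)$. If the two vectors are proportional, we are done. Otherwise consider the Bloch sphere of their span. The condition $\langle H\rangle\ge h$ defines a spherical cap, which is connected and contains both vectors. The concurrence is continuous, so it equals $s$ somewhere on the cap. This proves Eq. (10).

Finally, $\mathscr C$ is convex and $\mathscr C_a$ is concave, so the feasible pairs $(s,\tau)$ form a convex set. The maximum of a linear function of $\tau$ at fixed $s$ is therefore concave in $s$.

## Appendix C: Ensembles That Saturate the Bound

We use two states of concurrence $p$:

$$
\rho_Q=p|\Psi^-\rangle\langle\Psi^-|+(1-p)|00\rangle\langle00|,\qquad
\rho_W=v|\Psi^-\rangle\langle\Psi^-|+\frac{1-v}{4}I,\qquad v=\frac{1+2p}{3}.
$$

For a unit vector $\phi$ of concurrence $s$, put $a=|\phi_{00}|$, $d=|\phi_{11}|$ and $q=1-a^2-d^2$. Then $|s-2ad|\le q$, and

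$$
\begin{aligned}
-2\langle\phi|\rho_W^\Gamma|\phi\rangle&\le v(2ad-q)-(1-v)/2,\\
-2\langle\phi|\rho_Q^\Gamma|\phi\rangle&\le p(2ad-q)-2(1-p)a^2 .
\end{aligned} \tag{C1}
$$

The first line gives

$$
w_{\rho_W}(s)\le ps-(1-p)\,\frac{1-s}{3}. \tag{C2}
$$

For either value of $\kappa$, and for $p\ge\kappa(1-p)$, we claim that

$$
w_{\rho_Q}(s)\le ps-(1-p)T(s),\qquad T(s)=1-\frac{1-ss_*}{c_*}. \tag{C3}
$$

The right-hand side equals $ks+(1-p)(1/c_*-1)$, where $k=p-(1-p)s_*/c_*$. We use $ks\ge2kad-|k|q$ and subtract the second line of Eq. (C1). The difference is at least

$$
\frac{1-p}{c_*}\left(a\sqrt{1+c_*}-d\sqrt{1-c_*}\right)^2+q\left[p+(1-p)\Big(\frac1{c_*}-1\Big)-|k|\right].
$$

For $k\ge0$ the square bracket is non-negative because $k\le p$. For $k<0$ it equals $2p-2(1-p)\kappa/(1+\kappa)$, which is also non-negative. This proves Eq. (C3).

Now assume that the right-hand side of Eq. (17) is non-negative, that is, $\mathscr C_{\rm av}\ge\kappa(1-\mathscr C_{\rm av})$.

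(a) *Entangled sub-states.* Take $p=\mathscr C_{\rm av}$. Give $\rho_Q$ the weight $\omega=c_*/(3-2c_*)$ and $\rho_W$ the weight $1-\omega$. The affine function $\omega T(s)+(1-\omega)(1-s)/3$ vanishes at $s=0$ and equals $\kappa s_*$ at $s=s_*$. It is therefore $\kappa s$. Equations (C2) and (C3) give $\bar w(s)\le s\,[p-\kappa(1-p)]$ for all $s$. By Theorem 2, equality holds in Eq. (17).

(b) *General sub-states.* Here $T(s)=\sqrt3\,s-1$. Take $\rho_Q$ with $p=3\mathscr C_{\rm av}/(1+2\mathscr C_{\rm av})$ and weight $(1+2\mathscr C_{\rm av})/3$. Give the remaining weight to $I/4$, whose profile is $-1/2$. The mean concurrence is $\mathscr C_{\rm av}$, and $p\ge3\kappa(1-p)$, so Eq. (C3) applies. It gives $\bar w(s)\le s\,[\mathscr C_{\rm av}-(1-\mathscr C_{\rm av})/\sqrt3]$, and equality holds again.

Finally, we show that a loss can occur at rank three. For $0<p<1$, Eq. (C1) allows $w_{\rho_Q}(s)=ps$ only if $a=0$, and then only if $s=0$. An entangled Bell-diagonal state of rank three has no product vector in its kernel, so its profile is negative at $s=0$. An ensemble containing both states violates Eq. (15) for every $s$.
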